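\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{axiom}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{\bf Weak universality of the dynamical $\Phi^4_3$ model on the whole space for measurable nonlinearities}
\author{Claude}
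\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} We show that weakly nonlinear stochastic reaction-diffusion equations on $\R^3$ rescale to the dynamical $\Phi^4_3$ model, globally in time, with no regularity assumption on the reaction term. It may be any Borel function of polynomial growth that obeys a one-sided bound at infinity. The main step is a pointwise comparison of two such models with a polynomial error. It is proved by constructing sub- and supersolutions scale by scale.

\vspace{1mm}
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 60H17, 82C28}

\noindent{\footnotesize{\bf Keywords}: $\Phi^4_3$ model, weak universality, comparison principle, renormalisation}

\section{Introduction}

The dynamical $\Phi^4_3$ model is the renormalised version of the equation
$$\partial_t\Phi=\Delta\Phi-\Phi^3+\xi,$$
where $\xi$ is space-time white noise in three space dimensions. Local solutions on the torus were constructed by Hairer [Hai14], and by other methods in [CC18, Kup16]. Mourrat and Weber [MW17] showed that they are global. The equation on $\R^3$ was solved by Gubinelli and Hofmanov\'a [GH19]; see also [DHYZ25].

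Weak universality is the statement that this one equation governs many weakly nonlinear models at large scales. Following the work of Hairer and Quastel [HQ18] on the KPZ equation, it was proved on the torus by Hairer and Xu [HX18] for polynomial reaction terms $F$, by Furlan and Gubinelli [FG19] for $F\in C^9$, and by Kong and Zhao [KZ22] for odd $F\in C^{3+}$. Other noises and approximations are studied in [SX18, EX20, GT26, CK26]. The works [HX18, FG19, KZ22] expand $F$ to third order around the Gaussian solution, and [KZ22] points out that new ideas are needed below $C^3$. For the KPZ equation, energy solutions reach Lipschitz nonlinearities [GP16, Yan20], but that theory is not available for $\Phi^4_3$.

On the whole space the closest result is due to R.~Zhu and X.~Zhu [ZZ23]. They require $F\in C^9$, a decomposition $F=C_0x^m+G$ with $m$ odd, and an inequality which makes $C_0$ and the limiting coupling constant dominate the other coefficients. In this paper we remove these three conditions.

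We now describe the models. Fix $\mu>0$, and let $P$ be the fundamental solution of $\LL=\partial_t-\Delta+\mu$. Let $\psi\ge0$ be smooth, with integral one and support in the ball of radius $1/2$ in $\R^4$. Put $\psi_\ve(t,x)=\ve^{-5}\psi(t/\ve^2,x/\ve)$ and $\eta_\ve=\psi_\ve*\xi$. After rescaling, the model $(\partial_t-\Delta+\ve^2\mu)u=-\ve F_\ve(u)+\psi*\xi$ becomes
\begin{equation}\label{eq}
\LL u_\ve=-f_\ve(u_\ve)+\eta_\ve,\qquad u_\ve(0)=u_{0,\ve},\qquad f_\ve(x):=\ve^{-3/2}F_\ve(\ve^{1/2}x).
\end{equation}
Let $Y_\ve=P*\eta_\ve$, with covariance $C_\ve$. For a function $f$ and a stationary centred Gaussian field $X$ with covariance $C$, write $\bar f(y)=\E f(X(0)+y)$ and
\begin{equation}\label{D}
\begin{aligned}
D[f,X](y)&=\frac12\int P(z)\Big\{\E[f(X(0)+y)f(X(z)+y)]-\bar f(y)^2-\bar f'(y)^2C(z)\Big\}dz\\
&=\frac12\sum_{n\ge2}\frac{\bar f^{(n)}(y)^2}{n!}\int PC^n.
\end{aligned}
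\end{equation}
This is unchanged when an affine function is added to $f$. For $f=f_\ve$ and $X=Y_\ve$ it is smooth in $y$ even if $F_\ve$ is only measurable (see \eqref{shift}), and we define $\lambda_\ve=(\lambda_{0,\ve},\dots,\lambda_{3,\ve})$ by
\begin{equation}\label{lambda}
\lambda_{0,\ve}=\bar f(0)-D'(0),\quad \lambda_{1,\ve}=\bar f'(0)-D''(0),\quad \lambda_{2,\ve}=\tfrac12\bar f''(0),\quad \lambda_{3,\ve}=\tfrac16\bar f'''(0).
\end{equation}
With $H_n$ the monic Hermite polynomials of variance $C(0)$, the cubic with parameters $\lambda$ is
\begin{equation}\label{cubic}
Q[\lambda,X](x)=\lambda_3H_3(x)+\lambda_2H_2(x)+\Big(\lambda_1+18\lambda_3^2\int PC^2\Big)x+\lambda_0+6\lambda_2\lambda_3\int PC^2 .
\end{equation}
For $f_\ve=Q[\lambda,Y_\ve]$, equation \eqref{eq} is the usual renormalised approximation of the dynamical $\Phi^4_3$ model with parameters $\lambda$.

\begin{axiom}\label{A}
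The functions $F_\ve$ are Borel, and for some $C_0,q$ independent of $\ve$
$$|F_\ve(x)|\le C_0(1+|x|)^q,\qquad \sgn(x)F_\ve(x)\ge-C_0 .$$
The vectors $\lambda_\ve$ are bounded, and $\liminf_{\ve\to0}\lambda_{3,\ve}>0$.
\end{axiom}

By a \emph{solution} of \eqref{eq} we mean a continuous function $u$ of polynomial growth with $u(0)=u_{0,\ve}$ and $\LL u=-g+\eta_\ve$ in the sense of distributions. Here $g$ lies between the lower and upper semicontinuous envelopes of $f_\ve$ at $u$, and $g=f_\ve(u)$ a.e.\ on $\{\nabla u\ne0\}$. Every solution in the ordinary sense qualifies, and for continuous $F_\ve$ the two notions agree. Solutions exist (Appendix A), and we do not need them to be unique. A \emph{polynomial weight} is a function $\rho=\langle x\rangle^{-\nu}$ with $\nu>0$, and $\CC^\alpha(\rho)$ is the corresponding weighted H\"older--Besov space.

\begin{theorem}\label{T1}
Suppose that Assumption \ref{A} holds and $\lambda_\ve\to\lambda$. Let the data $u_{0,\ve}$ be deterministic and suppose that, for some $\alpha>0$ and every polynomial weight $\rho$, they lie in $\CC^{2+\alpha}(\rho)$ and converge in $\CC^{1+\alpha}(\rho)$. Then any random solutions $u_\ve$ of \eqref{eq} converge in probability in $C_T\CC^{-\kappa}(\rho)$, for all $T>0$, $\kappa>1/2$ and $\rho$. The limit is the dynamical $\Phi^4_3$ model $u(\lambda)$, that is, the limit obtained for $f_\ve=Q[\lambda,Y_\ve]$.
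\end{theorem}

We deduce this from the known convergence of one polynomial model and from the following estimate, which is the main result. It allows rough data.

\begin{axiom}\label{B}
$u_{0,\ve}=\iota Y_\ve(0,\cdot)+v_{0,\ve}$, where $\iota\in\{0,1\}$, and $v_{0,\ve}$ is deterministic, continuous, and satisfies for every $\kappa>0$
$$|e^{s\Delta}v_{0,\ve}(x)|\le C_\kappa(\langle x\rangle/\ve)^\kappa(s+\ve^2)^{-1/4},\qquad 0\le s\le1 .$$
\end{axiom}

\begin{theorem}\label{T2}
Put $\gamma=1/200$. Let $F^1_\ve$ and $F^2_\ve$ satisfy Assumption \ref{A}, with
$$\lambda^1_{i,\ve}=\lambda^2_{i,\ve}\quad(i=1,2,3),\qquad \lambda^1_{0,\ve}\ge\lambda^2_{0,\ve}+\ve^\gamma .$$
Let $u_{0,\ve}$ satisfy Assumption \ref{B}, and let $T,\nu,N>0$. Outside an event of probability $O(\ve^N)$, all solutions $u^1_\ve,u^2_\ve$ of the two equations satisfy
$$u^1_\ve(t,x)\le u^2_\ve(t,x)+\ve^\gamma\langle x\rangle^\nu\qquad\text{on }[0,T]\times\R^3 .$$
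\end{theorem}

\begin{remark}
i) The conditions of [ZZ23] imply the two bounds on $F_\ve$ in Assumption \ref{A}. A new example is $F_\ve(x)=c_\ve x-\sgn(x)$, with $c_\ve$ chosen so that $\lambda_{1,\ve}$ converges. Here $\lambda_{3,\ve}=(18\pi)^{-1/2}(\ve C_\ve(0))^{-3/2}$. Bounded functions $F_\ve$ are also allowed.

ii) For smooth $F_\ve$, the constants $\lambda_{2,\ve},\lambda_{3,\ve}$ are those of [FG19, ZZ23], and $\lambda_{1,\ve}$ differs from theirs by $O(\ve^{1/2}|\log\ve|)$. Their $\lambda_{0,\ve}$ contains a further bounded term, a multiple of $\lambda_{2,\ve}$, which vanishes for odd and for cubic $F_\ve$. Theorem \ref{T2} shows that it is \eqref{lambda} which determines the limit.

iii) The proof of Theorem \ref{T1} works for any data as in Assumption \ref{B} for which the cubic equations converge whenever $\lambda_\ve\to\lambda$. In one respect we ask more than [ZZ23]: our data grow more slowly than every power of $|x|$, whereas a fixed power is allowed there. We have not optimised $\gamma$.
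\end{remark}

The proof splits $Y_\ve$ into independent fields of finite range, as in the renormalisation group [BGM04, Kup16]. An approximate solution at scale $\ell$ is turned into one at a slightly finer scale by adding a corrector, in the spirit of Evans' perturbed test functions [Eva89]. The corrector is estimated by conditioning on the past, an idea taken from stochastic sewing [Le20, ABLM24]. In natural units this requires an expansion of the reaction term with error $o(\ell^{3/2})$. We obtain the error $\ell^{5/3}$ for bounded $F$ by integrating by parts once in space and once in a Gaussian direction. Maximum principles were used for a priori bounds on $\Phi^4$ in [GH19, JP23]; here the comparison principle also replaces all stability estimates.

Section 2 contains the decomposition of the noise, two lemmas on rough functions and the comparison principle. In Section 3 we define the equations at each scale and state the inductive step. Section 4 proves this step and then both theorems.

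\section{Preliminaries}

We write $z=(t,x)$ and $|z|=|t|^{1/2}+|x|$. The operators $\nabla$, $\dv$ and $\Delta$ act on $x$. Fix $T$ and, without loss of generality, $\nu\le1$. Let $\delta>0$ be small, depending only on $q$, with $1/(100\delta)\in\mathbb N$. Put
$$\Lambda=\ve^{-\delta},\qquad \ell_j=\ve\Lambda^j,$$
and define $J'<J$ by $\ell_{J'}=\ve^{1/5}$ and $\ell_J=\ve^{1/100}$. We always take $\ve$ small.

\emph{The notation $A\lesssim B$ means $A\le\Lambda^CB$, with $C$ depending only on $q$.} It absorbs constants and powers of $\log\ve$. If $A\lesssim\ell_j^a$ with $a>0$ fixed and $j\le J$, then $A\to0$ by the choice of $\delta$. A quantity is \emph{negligible} if it is $O(\ve^N)$ for every $N$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Suppose that a field is bounded by $C_p\Lambda^CB$ in every $L^p(\Omega)$ and has polynomially bounded H\"older norm on a set of polynomial size. Then it is $\lesssim B$ uniformly on that set w.o.p., by a union bound.

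\subsection{Decomposition of the noise}

\begin{lemma}\label{dec}
There are independent stationary centred Gaussian fields $Z_0,\dots,Z_{J-1},X_J$ with the following properties, where $X_j=Z_j+\dots+Z_{J-1}+X_J$.

(i) $X_0$ has the law of $Y_\ve$. Moreover $Z_j=\psi_j*\xi_j$, where the $\xi_j$ are independent white noises and $\psi_j$ is smooth and supported in $\{|t|\le\Lambda^4\ell_j^2,\ |x|\le\Lambda^2\ell_j\}$.

(ii) The covariance $C_j$ of $X_j$ equals $C_\ve$ for $|z|\ge1$. For derivatives of parabolic degree $|a|\le8$ we have $|\partial^aC_j(z)|\le C(\ell_j+|z|)^{-1-|a|}$.

(iii) Let $Z(z)=\ell_j^{1/2}Z_j(\ell_j^2t,\ell_jx)$ and $d=d(z)=\min\{1,(t^2+|x|^2)^{1/2}\}$. Then
$$\Var(Z(0)+Z(z))\ge c,\qquad \Var(Z(0)-Z(z))\ge cd^2 .$$
The covariance matrix of $\nabla Z(0)$ is at least $c$, and that of $\nabla Z(z)$ given $\nabla Z(0)$ is at least $cd^2$.
\end{lemma}

\begin{proof}
The spectral density of $Y_\ve$ is $|\hat\psi_\ve|^2|A|^{-2}$, where $A=ik_0+|k|^2+\mu$. Let $\alpha:\R^4\to[0,\pi/2]$ be smooth and even, equal to $0$ near the origin and to $\pi/2$ outside the unit ball. Put $\alpha_0=0$ and $\alpha_j=\alpha(\ell_j^2k_0,\ell_jk)$ for $j\ge1$. Then $(\cos\alpha_j\sin\alpha_{j+1})^2=\cos^2\alpha_j-\cos^2\alpha_{j+1}$.

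The kernel with symbol $A^{-1}\cos\alpha_j\sin\alpha_{j+1}$ is smooth away from $0$ and decays rapidly beyond the scale $\ell_{j+1}$. Cut it off smoothly at the scale $\frac12\Lambda\ell_{j+1}$. The removed part is negligible in every Schwartz seminorm. Multiply the result by $1-\ve^{20}$ and convolve with $\psi_\ve$ to get $\psi_j$. The factor $1-\ve^{20}$ absorbs the cut-off errors, so $\sum_{j<J}|\hat\psi_j|^2\le|\hat\psi_\ve|^2|A|^{-2}$. We let the difference be the spectral density of $X_J$. This gives (i).

Up to an error $O(\ve^{10})$ in all the derivatives concerned, $C_j$ is the Fourier transform of $|\hat\psi_\ve|^2|A|^{-2}\cos^2\alpha_j$. A dyadic decomposition of this symbol gives (ii).

The spectral density of $Z$ is bounded below on a fixed ball $O$ that lies close to the origin but does not contain it. Put $\varphi=k_0t+k\cdot x$. The quantities in (iii) are bounded below by the integrals over $O$ of $|1\pm e^{i\varphi}|^2$, $(a\cdot k)^2$ and $(a\cdot k)^2\sin^2\varphi$, with $|a|=1$. These integrals are positive for $z\neq0$ and have positive limits at infinity. The two that vanish at $z=0$ have a nondegenerate Hessian there.
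\end{proof}

If $U_1,U_2$ are jointly Gaussian with equal variances, then $U_1+U_2$ is independent of $U_1-U_2$. When $\Var(U_1+U_2)\ge c$, integration by parts in the sum gives
\begin{equation}\label{shift}
|\partial_y^n\E[G_1(U_1+y)G_2(U_2+y)]|\le C_n\|G_1(U_1+y)\|_{L^4}\|G_2(U_2+y)\|_{L^4}.
\end{equation}
By (iii) this applies to $\ve^{1/2}Y_\ve$. Hence \eqref{lambda} is well defined and, for fixed $\ve$, $\lambda_\ve$ is continuous under a.e.\ convergence of $F_\ve$ with a uniform polynomial bound.

The barriers will be built on a large torus. Put $L=\ve^{-30-4/\nu}$. Define $Y$ like $Y_\ve$, with $\xi$ replaced by the periodic extension of its restriction to $\R\times[-L^2,L^2)^3$. Since $P$ decays exponentially, w.o.p.
\begin{equation}\label{per}
\LL Y=\eta_\ve,\qquad |Y-Y_\ve|<e^{-L}\qquad\text{on }\mathcal Q:=[0,T]\times\{|x|\le2L\}.
\end{equation}
We periodise Lemma \ref{dec} and enlarge the probability space, so that $Y=X_0$, and we keep the same letters for the periodic fields. On a period cell, this changes $C_j$ and its derivatives by negligible amounts. All renormalisation constants refer to the covariances on $\R^4$. By (ii), w.o.p.\ for $0\le t\le T$,
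\begin{equation}\label{sup}
|\nabla^nX_j|+|\nabla^nZ_j|\le\Lambda\ell_j^{-1/2-n},\qquad n=0,1,2 .
\end{equation}

\subsection{Estimates for rough functions}

The constants in the next two lemmas involve no derivative of $F$.

\begin{lemma}\label{div}
Let $F$ be continuous with $|F|\le1$. Let $u_0,u_1\in C^1(\R^3)$, $u^\flat\in C^2(\R^3)$ and $\tau>0$, and put $\omega=(|\nabla u^\flat|+\tau)^{-1}$. Then $F(u_1)-F(u_0)=\dv A+B$, where $|A|\le C\omega|u_1-u_0|$ and
$$|B|\le C\omega^2\big(|\nabla^2u^\flat||u_1-u_0|+\tau^2\big)+C\omega\sum_{i=0,1}|\nabla u_i-\nabla u^\flat| .$$
\end{lemma}

\begin{proof}
Let $\Phi'=F$ and $\mathbf n=\nabla u^\flat/(|\nabla u^\flat|^2+\tau^2)$. Then
$$F(u_i)=\mathbf n\cdot\nabla\Phi(u_i)+F(u_i)(1-\mathbf n\cdot\nabla u_i).$$
Take $A=\mathbf n(\Phi(u_1)-\Phi(u_0))$. The bounds follow from $|\mathbf n|\le C\omega$, $|\dv\mathbf n|\le C\omega^2|\nabla^2u^\flat|$ and $|1-\mathbf n\cdot\nabla u^\flat|\le C\tau^2\omega^2$.
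\end{proof}

\begin{lemma}\label{oned}
Let $F\in C^1(\R)$ with $|F|\le1$, let $\varpi\in C^2$ be supported in $[-1,1]$, and let $a\in H^{5/3}(-2,2)$. Then
$$\Big|\int\varpi(\theta)\big[F(\theta+a(\theta))-F(\theta)-F'(\theta)a(\theta)\big]d\theta\Big|\le C\|\varpi\|_{C^2}\|a\|_{H^{5/3}}^{5/3}.$$
\end{lemma}

\begin{proof}
Assume $\|\varpi\|_{C^2}=1$ and put $N=\|a\|_{H^{5/3}}$, so that $\|a\|_{C^1}\le CN$. After integrating the last term by parts, the integral is at most $C(1+N)$. This suffices unless $N$ is small. In that case $\mathsf T=\mathrm{id}+a$ is a diffeomorphism, and the integral equals
$$\int F\cdot\big[(\varpi/\mathsf T')\circ\mathsf T^{-1}-\varpi+(\varpi a)'\big].$$
The bracket is $\varpi a'-(\varpi a')\circ\mathsf T^{-1}+O(N^2)$, and $|\mathsf T^{-1}-\mathrm{id}|\le CN$. On an interval of length $CN$, the oscillation of $\varpi a'$ is at most $CN^{1/6}$ times its $H^{2/3}$ seminorm on that interval. Summing squares over such intervals bounds the $L^2$ norm of the bracket by $CN^{5/3}$.
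\end{proof}

\subsection{Comparison principle}

Let $\Phi$ be a primitive of $f_\ve$. A solution is locally in the parabolic Sobolev spaces $W^{2,1}_p$ for $t>0$. In particular $\nabla u$ is continuous there, and $g\nabla u=\nabla\Phi(u)$ by the chain rule.

\begin{lemma}\label{crude}
Under Assumptions \ref{A} and \ref{B}, w.o.p.\ every solution satisfies $|u|\le C\ve^{-3/2}\langle x\rangle^{\nu/2}$ on $[0,T]\times\R^3$.
\end{lemma}

\begin{proof}
W.o.p.\ $|Y_\ve|+|u_{0,\ve}|\le\ve^{-1}\langle x\rangle^{\nu/2}$. Put $b=(C_0+1)\ve^{-3/2}e^{4t}\langle x\rangle^{\nu/2}$, so that $\LL b\ge b$. Where $u-Y_\ve>b$ we have $u>0$, hence $\LL(u-Y_\ve)\le C_0\ve^{-3/2}\le\LL b$. Thus $(u-Y_\ve-b)_+$ is a subsolution of polynomial growth with zero initial value, and it vanishes. The lower bound is symmetric.
\end{proof}

\begin{lemma}\label{comp}
Let $u,\bar u$ be continuous with continuous gradients on a compact cylinder. Suppose that $w=u-\bar u\in W^{2,1}_2$ is negative on the parabolic boundary. Let $\Phi$ be locally Lipschitz, let $g,\bar g$ be bounded, and let $c>0$. Suppose that the cylinder is covered by two relatively open sets $O_1,O_2$ such that

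(a) $\LL w\le0$ a.e.\ on $O_1\cap\{w>0\}$;

(b) on $O_2$ we have $\nabla\bar u\ne0$ and, a.e., $g\nabla u=\nabla\Phi(u)$, $\bar g\nabla\bar u=\nabla\Phi(\bar u)$ and $\LL w\le\bar g-g-c$.

\noindent Then $w\le0$.
\end{lemma}

\begin{proof}
Take a smooth $\chi$ with $0\le\chi\le1$, supported in $O_2$ and equal to $1$ outside $O_1$. Then $\LL w\le\chi(\bar g-g-c)$ a.e.\ on $\{w>0\}$. Choose a smooth vector field $\mathbf n$ with $|1-\mathbf n\cdot\nabla\bar u|\,|\bar g-g|\le c$ on the support of $\chi$. On that support,
$$\bar g-g=(\bar g-g)(1-\mathbf n\cdot\nabla\bar u)-\mathbf n\cdot\nabla(\Phi(u)-\Phi(\bar u))+g\,\mathbf n\cdot\nabla w .$$
So $\LL w\le-\chi\mathbf n\cdot\nabla(\Phi(u)-\Phi(\bar u))+C|\nabla w|$ on $\{w>0\}$. Multiply by $w_+$ and integrate by parts, using $|\Phi(u)-\Phi(\bar u)|\le C|w|$. This gives
$$\tfrac12\partial_t\|w_+\|_{L^2}^2+\|\nabla w_+\|_{L^2}^2\le C\int w_+(w_++|\nabla w_+|).$$
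Gronwall's lemma yields $w_+=0$.
\end{proof}

\section{Multiscale structure}

Until Section 4.5 we assume that $F_\ve$ is smooth. All bounds will depend on it only through the constants in Assumption \ref{A}. We drop $\ve$ from $f_\ve$ and $\lambda_\ve$. Put
$$f_j^\circ(x)=\E f(x+Z_0(0)+\dots+Z_{j-1}(0)),\qquad D_j=D[f_j^\circ,X_j],$$
$$f_j(x)=f_j^\circ(x)+(D_j-D_0)'(0)+(D_j-D_0)''(0)\,x .$$
Then $f_0=f$ and
\begin{equation}\label{flow}
f_{j+1}(x)=\E f_j(x+Z_j(0))-(D_j-D_{j+1})'(0)-(D_j-D_{j+1})''(0)\,x .
\end{equation}
Write $\bar f_j(y)=\E f_j(X_j(0)+y)$ and $a_n=\bar f^{(n)}(0)/n!$. The Hermite coefficients of $f_j$ with respect to $X_j(0)$ are $\lambda_0+D_j'(0)$, $\lambda_1+D_j''(0)$, and $a_n$ for $n\ge2$. By the law of total covariance,
\begin{equation}\label{dD}
(D_j-D_{j+1})(y)=\frac12\int P(z)\Big\{\Gamma_j(y,z)-\bar f_j'(y)^2\,\E[Z_j(0)Z_j(z)]\Big\}dz,
\end{equation}
where $\Gamma_j(y,z)=\E\Cov\big(f_j(X_j(0)+y),f_j(X_j(z)+y)\,\big|\,X_{j+1}\big)$. The integrand vanishes unless $|t|\le2\Lambda^4\ell_j^2$ and $|x|\le2\Lambda^2\ell_j$.

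\begin{lemma}\label{fj}
For $j\le J$ we have $|\ell_j^{3/2}f_j(\ell_j^{-1/2}x)|\lesssim(1+|x|)^{q+4}$ and $|\bar f_j'(0)|\lesssim1$. For $j\ge J'$ and $|x|\lesssim\ell_j^{-1/2}$,
$$|f_j(x)-Q[\lambda,X_j](x)|\lesssim\ve^{1/10}.$$
If $f=Q[\lambda,Y_\ve]$, then $f_j=Q[\lambda,X_j]$ for all $j$.
\end{lemma}

\begin{proof}
Let $j\ge1$. Bessel's inequality gives $\sqrt{n!}\,|a_n|\le C^{n+1}\ve^{(n-3)/2}$. By Lemma \ref{dec}(ii), $\int PC_j^2\le C|\log\ve|$, and $\int P|C_j|^n\le C^n\ell_j^{2-n}$ for $n\ge3$. So the series in \eqref{D} and its derivatives converge geometrically, with ratio $C\ve/\ell_j$. We get
$$D_j'(0)=6\lambda_2\lambda_3\int PC_j^2+O(\ve^{1/2}/\ell_j),\qquad D_j''(0)=18\lambda_3^2\int PC_j^2+O(\ve^{1/2}|\log\ve|+\ve/\ell_j).$$
The errors vanish when $f$ is cubic.

Let $G_j$ be $f_j$ minus its Hermite components of degree at most $3$. Since $\ve^{1/2}Z_0$ has variance of order one, $|G_j^{(4)}(x)|\le C\ve^{1/2}(1+\ve^{1/2}|x|)^q$. Also $\E G_j^{(n)}(X_j(0))=0$ for $n\le3$. Integrating four times,
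$$|G_j(x)|\le C\ve^{1/2}(|x|+\ell_j^{-1/2})^4(1+\ve^{1/2}|x|)^q .$$
All the claims for $j\ge1$ follow, because $\ve^{1/2}\ell_{J'}^{-2}=\ve^{1/10}$. For $j=0$ the first bound is assumed. The second follows from the case $j=1$, since \eqref{dD} and \eqref{shift} give $|(D_0-D_1)''(0)|\lesssim1$.
\end{proof}

The initial data will enter through a periodic function $I$, measurable with respect to $Y(0,\cdot)$. We assume that w.o.p., for $0<t\le t'\le T$,
\begin{equation}\label{I}
\begin{gathered}
|I|\le\Lambda(t+\ve^2)^{-1/4},\qquad |\nabla^nI|\lesssim t^{-1/4-n/2}\quad(n=1,2),\\
|I(t',x)-I(t,x)|\lesssim t^{-5/4}(t'-t)+\ve^{10}.
\end{gathered}
\end{equation}
Put $t_0=0$ and $t_j=\ell_j^2$ for $j\ge1$. The residual of a periodic function $v$ at scale $\ell_j$ is
$$\RR_j[v]=\LL v+\one_{t>t_j}f_j(X_j+I+v).$$
We say that $v$ has \emph{level $j$} if $v(0,\cdot)$ is constant and $v$ is measurable with respect to $Y(0,\cdot)$, $X_J$ and the $Z_i$ with $i\ge j$. Finally, put
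$$M=\Lambda^2\ell_J^{-1/2}.$$

\begin{proposition}\label{step}
Let $j<J$. Let $v$ have level $j+1$, and suppose that w.o.p.\ $|v|\le4M$ and $|\RR_{j+1}[v]|\le\Lambda M^3$. Let $\varsigma$ be a constant with $|\varsigma|\le\Lambda^{q+1}$. Then there is $\zeta$ of level $j$ with $\zeta(0)=0$ such that w.o.p.
$$|\zeta|\lesssim\ell_j^{1/2},\qquad|\nabla\zeta|\lesssim\ell_j^{-1/2},\qquad
\big|\RR_j[v+\zeta]-\RR_{j+1}[v]-\varsigma\ell_j^{-3/2}\one_{\mathcal N}\big|\lesssim M^2\ell_j^{1/10},$$
where $\mathcal N=\{t>t_j,\ |\nabla(X_j+I+v)|\le\ell_j^{-3/5}\}$.
\end{proposition}

The term containing $\varsigma$ is used only for $j=0$. It provides condition (a) of Lemma \ref{comp} near the critical points of the barrier.

\section{Uniform estimates}

In Sections 4.1--4.4 we prove Proposition \ref{step}. Put $\ell=\ell_j$. We rescale every field by $u\mapsto\ell^{1/2}u(\ell^2t,\ell x)$, and $t_j,t_{j+1}$ accordingly, keeping the same letters. Now $\LL=\partial_t-\Delta+\mu\ell^2$ and $0\le t\le T/\ell^2$. Write
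$$Z=Z_j,\qquad X=X_{j+1},\qquad\phi=X+I+v,\qquad U=Z+\phi,$$
$$s_0=\Lambda^4,\qquad S=\Lambda^5,\qquad\tau=\ell^{9/10},\qquad m=M^2\ell^{8/5}.$$
Note that $M\ell^{1/2}\lesssim1$ and $\ell^{8/5}\le m\le1$. Let $\FF_s$ be generated by $X_J$, the $\xi_i$ with $i\ne j$, and $\xi_j$ up to time $s$. Write $\E_s=\E[\,\cdot\,|\FF_s]$. Then $Z(t,\cdot)$ is $\FF_{t+s_0}$-measurable and independent of $\FF_{t-s_0}$. The whole of $\phi$ is $\FF_{s_0}$-measurable.

For a function $w$ with constant initial value and $R\ge1$, heat kernel estimates give
\begin{equation}\label{heat}
|\nabla w|\le C(R^{-1}\|w\|_\infty+R\|\LL w\|_\infty),\qquad\|\nabla w(t)\|_{C^{1-\delta}}\lesssim\|w\|_\infty+\|\LL w\|_\infty .
\end{equation}
The hypotheses and Lemma \ref{fj} give $|v|\lesssim M\ell^{1/2}$ and $|\LL v|\lesssim\ell$. We use \eqref{heat} with $R=\ell^{-1/4}$, together with \eqref{sup} and \eqref{I}. W.o.p.\ $|\phi|\lesssim1$ for $t>t_j$, and for $t\ge2S$
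\begin{equation}\label{phi}
|I|\lesssim t^{-1/4},\quad|\nabla I|+\osc I\lesssim t^{-3/4},\quad|\nabla v|+\osc v\lesssim M\ell^{3/4},\quad\|\nabla\phi(t)\|_{C^{1-\delta}}\lesssim1 .
\end{equation}
Here $\osc$ is the oscillation over $[t-S,t]\times B(x,S)$. We condition on $\FF_{s_0}$ and assume these bounds, as well as Lemma \ref{VV} once it is proved. If they fail, we set $\zeta=0$.

Let $F$ be the function $\ell^{3/2}f_j(\ell^{-1/2}\cdot)$, cut off smoothly at a level $\Lambda^C$ larger than twice the bound on $|Z|+|\phi|+1$. Then $\|F\|_\infty+\|F\|_{L^2}\lesssim1$. The cut-off changes all the Gaussian averages below by negligible amounts. Put
$$\tilde F(x)=\E F(x+Z(0)),\qquad b_0=\ell^{1/2}(D_j-D_{j+1})'(0),\qquad b_1=(D_j-D_{j+1})''(0),$$
with $D_j$ in the original units. All derivatives of $\tilde F$ are $\lesssim1$. By \eqref{dD} and \eqref{shift}, so are $b_0$ and $b_1$. We define $\zeta$ by $\zeta(0)=0$ and
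\begin{equation}\label{zeta}
\begin{gathered}
(\LL+m)\zeta=-\ell\,\mathcal E,\\
\mathcal E=\one_{t>t_j}\big(F(U+\zeta)-\varsigma\one_{|\nabla U|\le\tau}\big)-\one_{t>t_{j+1}}\big(\tilde F(\phi)-\ell(b_0+b_1\phi)\big).
\end{gathered}
\end{equation}
Since $F$ is Lipschitz, the solution exists and is unique, and $\zeta(t)$ is $\FF_{t+s_0}$-measurable. Also $|\mathcal E|\lesssim1$. It suffices to prove that w.o.p.
\begin{equation}\label{goal}
|\zeta|\lesssim\ell .
\end{equation}
Indeed, \eqref{heat} then gives $|\nabla\zeta|\lesssim\ell$. By \eqref{flow}, the error in the residual is $-m\zeta$ up to a negligible term. In the original units this is $\lesssim m\ell\cdot\ell^{-5/2}=M^2\ell^{1/10}$.

\subsection{Bound for the linearised equation}

Let $K$ be the kernel of $(\LL+m)^{-1}$, restricted to $t\le S$ and cut off smoothly in $x$ between $|x|=S/2$ and $|x|=S$. The spatial cut-off removes a negligible part. With $d$ as in Lemma \ref{dec}, and since $d\ge\min(1,|x|)$,
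\begin{equation}\label{Kd}
\int Kd^{-1}\lesssim1,\qquad\int K\min(d^{-1},\alpha d^{-2})\lesssim\alpha\quad\text{for }\alpha\ge\ell .
\end{equation}
By Fourier inversion and Lemma \ref{dec}(iii), uniformly in $x_1,x_2$,
\begin{equation}\label{four}
|\E\,G_1(Z(0)+x_1)G_2(Z(z)+x_2)|\le C\iint|\hat G_1(k_1)\hat G_2(k_2)|\,e^{-c(k_1+k_2)^2-cd^2(k_1^2+k_2^2)}dk_1dk_2 .
\end{equation}
Put $\Theta_z(x_1,x_2)=\Cov\big(F'(Z(0)+x_1),F(Z(-z)+x_2)\big)$. The same Fourier representation, with Young's inequality and $\|F\|_{L^2}\lesssim1$, gives
\begin{equation}\label{Theta}
|(\partial_1+\partial_2)^n\partial_2^{n'}\Theta_z|\lesssim d^{-1-n'},\qquad n+n'\le3 .
\end{equation}
Define
$$\BB[\phi](z)=\int K(z')\Theta_{z'}(\phi(z),\phi(z-z'))\,dz',$$
$$V=\one_{t>4S}\tilde F'(\phi),\qquad V_*=\one_{t>4S}(b_0+b_1\phi-\BB[\phi]).$$

\begin{lemma}\label{VV}
W.o.p., each of $V$ and $V_*$ is $\lesssim1$ in absolute value and has the form $\dv A+B$, with
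$$|A|\lesssim1+M\ell^{3/8},\qquad|B|\lesssim t^{-1/2}+M^2\ell^{5/8}.$$
\end{lemma}

\begin{proof}
Put $b_n^*=\partial_y^n\E\BB[X+y]|_{y=0}$ for $n=0,1$. We consider the two fields
$$\Psi(z,y)=\tilde F'(X(z)+y)\qquad\text{and}\qquad\Psi(z,y)=b_0^*+b_1^*(X(z)+y)-\BB[X+y](z).$$
Both satisfy $|\partial_y^2\Psi|\lesssim1$. We claim that w.o.p., for $1\le R\le\Lambda/\ell$,
\begin{equation}\label{avg}
|e^{R^2\Delta}\Psi(\cdot,0)|\lesssim R^{-1},\qquad|e^{R^2\Delta}\partial_y\Psi(\cdot,0)|\lesssim R^{-1/2}.
\end{equation}

Fix $z'$ in the support of $K$, and put $X'(z)=(X(z-z')-X(z))/d(z')$. By Lemma \ref{dec}(ii), the equal-time covariances of $(X,X')$ at distance $|x|$ are $\lesssim(1+|x|)^{-1}$. That of $X'$ with itself is $\lesssim(1+|x|)^{-3}$. By \eqref{Theta}, $\Theta_{z'}(X(z),X(z-z'))$ is a function of $(X(z),X'(z))$ whose derivatives up to order three are $\lesssim d(z')^{-1}$.

Now let $G$ be a function with first and second derivatives bounded by one, and let $\Upsilon=e^{R^2\Delta}G(X,X')(z)$. For $n=1,2$, the squared norm of the $n$-th Malliavin derivative of $\Upsilon$ is
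$$\lesssim\iint p_{R^2}(x)p_{R^2}(x')(1+|x-x'|)^{-n}dx\,dx'\lesssim R^{-n},$$
where $p$ is the heat kernel. We use the Gaussian Poincar\'e inequality in $L^p$ for Hilbert-valued functionals [Pis86]. One application gives $\|\Upsilon-\E\Upsilon\|_{L^p}\le C_p\Lambda^CR^{-1/2}$. Two applications give the bound $C_p\Lambda^CR^{-1}$ once the first chaos is also removed. That chaos is $\E[\partial_1G]\,e^{R^2\Delta}X+\E[\partial_2G]\,e^{R^2\Delta}X'$, where $e^{R^2\Delta}X$ has size $R^{-1/2}$ and $e^{R^2\Delta}X'$ has size at most $R^{-1}$.

For the second field we integrate over $z'$ using \eqref{Kd}. The choice of $b_n^*$ cancels both means and the coefficient of $X$. For the first field, Lemma \ref{fj} and rescaling give
\begin{equation}\label{low}
|\E\tilde F'(X)|\lesssim\ell,\qquad|\E\tilde F''(X)|\lesssim\ell^{1/2}.
\end{equation}
This proves \eqref{avg} in both cases.

For any field $W$ we have $W=e^{R^2\Delta}W-\dv\int_0^{R^2}\nabla e^{s\Delta}W\,ds$. With $R=1/\ell$, \eqref{avg} gives $\Psi(\cdot,0)=\dv A+B$ with $|A|\lesssim1$ and $|B|\lesssim\ell$. For every admissible $R$ it gives $\partial_y\Psi(\cdot,0)=\dv A_R+B_R$ with $|A_R|\lesssim R^{1/2}$ and $|B_R|\lesssim R^{-1/2}$. Therefore
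$$w\,\partial_y\Psi(\cdot,0)=\dv(wA_R)-A_R\cdot\nabla w+wB_R .$$
We use this with $w=I$, $R=t^{1/2}$, and with $w=v$, $R=\ell^{-1/4}$. The Taylor remainder is $\lesssim(I+v)^2\lesssim t^{-1/2}+M^2\ell$. By \eqref{phi}, $\Psi(z,(I+v)(z))$ has the required form. This settles the case of $V$.

For $V_*$ two errors remain, and both go into $B$. First, by \eqref{phi}, \eqref{Kd} and \eqref{Theta}, $\BB[\phi](z)$ differs from $\BB[X+y](z)$ at $y=(I+v)(z)$ by $\lesssim t^{-3/4}+M\ell^{3/4}$. Second, $|b_n-b_n^*|\lesssim m+\ell$. To see this, exchange the two points in the definition of $\Theta$. In rescaled units this gives
$$\E\BB[X+y]=\frac12\partial_y\int K(z)\Gamma_j(y,z)\,dz .$$
The cut-off of $F$ and the periodisation contribute negligible errors; for the latter, interpolate between the two covariances of $(X,X')$. On the support of $\Gamma_j$ we have $K=e^{-mt}P$, which accounts for the error $m$. By \eqref{low}, the last term of \eqref{dD} contributes $\lesssim\ell$ to $b_0$ and $b_1$.
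\end{proof}

Let $G(z,z')\ge0$ be the Green function of $\LL+m+\ell V$ with zero initial condition. It is $\FF_{s_0}$-measurable.

\begin{lemma}\label{green}
We have $|G(\ell V_*)|\le1$, and for $s<t$
$$\|G(t,x;s,\cdot)\|_{L^1}\le Ce^{-m(t-s)/2},\qquad\|G(t,x;s,\cdot)\|_{L^2}^2\le C(t-s)^{-3/2}.$$
\end{lemma}

\begin{proof}
Let $W_1,W_2$ obey the bounds of Lemma \ref{VV}, and let $\varphi$ solve
$$(\LL+m+\ell W_1)\varphi=\ell W_2,\qquad\varphi(s)=0 .$$
Put $N=\sup|\varphi|+m^{-1/2}\sup|\nabla\varphi|$ and $a=1+M\ell^{3/8}$. Then $W_2-W_1\varphi$ is $\lesssim1+N$ and has the form $\dv A+B$, where
$$|A|\lesssim a(1+N),\qquad|B|\lesssim(am^{1/2}+t^{-1/2}+M^2\ell^{5/8})(1+N).$$
Apply Duhamel's formula for $\LL+m$, using the pointwise bound on the last unit of time and the divergence form before that. Two derivatives of the heat kernel then cost only a logarithm. We obtain
$$N\lesssim\big(\ell am^{-1/2}+M^2\ell^{13/8}m^{-1}\big)(1+N)\lesssim\ell^{1/40}(1+N).$$
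Hence $N\le1$. The choice $W_1=V$, $W_2=V_*$ gives the first claim.

For $W_1=-W_2=2V$, the function $1+\varphi$ is a supersolution. So the solution of $(\LL+m+2\ell V)\varphi_1=0$ with $\varphi_1(s)=1$ is at most $2$. The Feynman--Kac formula and the Cauchy--Schwarz inequality now give, for every $w$,
$$\Big|\int G(t,x;s,x')w(x')dx'\Big|^2\le2e^{-m(t-s)}\,e^{(t-s)\Delta}(w^2)(x).$$
Both remaining bounds follow.
\end{proof}

\subsection{Bound for the conditional mean}

For $t>4S$ we write
\begin{equation}\label{split}
\zeta=\zeta^o+h+r,\qquad\zeta^o(t)=e^{S(\Delta-\mu\ell^2-m)}\zeta(t-S),\qquad h=-\ell K*(F(U)-\tilde F(\phi)).
\end{equation}
We have $|h|+\|\nabla h\|_{C^{1-\delta}}\lesssim\ell$. Let $[\zeta^o]$ denote $\zeta^o$ truncated at $\pm\tau$, and put
$$\Xi=F(U+[\zeta^o]+h).$$

\begin{lemma}\label{mean}
For $t>4S$ and $s=t-S+s_0$, at the point $z=(t,x)$,
$$\big|\E_s[\Xi-Vh]-\tilde F(\phi)-V[\zeta^o]+\ell\BB[\phi]\big|\lesssim\ell^{5/3}.$$
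\end{lemma}

\begin{proof}
The number $y=[\zeta^o](z)$ is $\FF_s$-measurable. We first show that
\begin{equation}\label{taylor}
\big|\E_s\big[F(U+y+h)-F(U+y)-F'(U+y)h\big](z)\big|\lesssim\ell^{5/3}.
\end{equation}
Let $c_z=\Cov(Z(\cdot),Z(z))/\Var Z(z)$. It satisfies $c_z(z)=1$ and $|c_z|\le1$, and it is supported in the box $\mathsf B=\{|t'-t|\le2s_0,\ |x'-x|\le2\Lambda^2\}$. On $\mathsf B$ the field $Z$ is independent of $\FF_s$. The shift $Z\mapsto Z+\theta c_z$ comes from a Cameron--Martin shift of $\xi_j$ after time $s$. Let $\mathsf g$ be the density of $Z(z)$, and let $\chi$ be a smooth probability density on $[-1,1]$. For any functional $\Upsilon$,
$$\E_s\Upsilon(Z)=\E_s\int\varpi(\theta)\Upsilon(Z+\theta c_z)\,d\theta,\qquad\varpi(\theta)=\chi(\theta)\frac{\mathsf g(Z(z)+\theta)}{\mathsf g(Z(z))}.$$
Here $\|\varpi\|_{C^2}\le C(e^{CZ(z)}+e^{-CZ(z)})$. Let $a(\theta)$ be the value of $h(z)$ after the shift. By Lemma \ref{oned} and H\"older's inequality, \eqref{taylor} follows from
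\begin{equation}\label{sob}
\E_s\|a\|_{H^{5/3}(-2,2)}^2\lesssim\ell^2,
\end{equation}
provided this holds uniformly over deterministic shifts of $Z$. Indeed, the weights $e^{\pm CZ(z)}$ only produce further such shifts.

Split $F=\sum_nF_n$ into Littlewood--Paley blocks of frequency $2^n$. Up to a term that is constant in $\theta$ and $\lesssim\ell$, we have $a=\sum_na_n$, where
$$a_n(\theta)=-\ell\int_{\mathsf B}K(z-z')F_n(U(z')+\theta c_z(z'))\,dz' .$$
The autocorrelation of $K$ satisfies $\int K(z'+z'')K(z'')dz''\le C|t'|^{-1/2}$. So \eqref{four} gives, for $i=0,1,2$ and uniformly over shifts,
$$\E_s|\partial_\theta^ia_n|^2\lesssim\ell^22^{2in}\iint K(z_1)K(z_2)e^{-c4^nd(z_1-z_2)^2}dz_1dz_2\lesssim\ell^22^{(2i-7/2)n}.$$
By interpolation, $\E_s\|a_n\|_{H^{5/3}}^2\lesssim\ell^22^{-n/6}$. Summing over $n$ proves \eqref{sob}.

It remains to evaluate the last two terms of \eqref{taylor}. We have $\E_sF(U+y)=\tilde F(\phi+y)$. The part of $h(z)$ coming from outside $\mathsf B$ is conditionally independent of $Z(z)$. The part coming from $\mathsf B$ is independent of $\FF_s$ given $\phi$, and is centred. Hence
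$$\E_s[F'(U+y)h]=\tilde F'(\phi+y)\,\E_sh-\ell\int K(z')\Theta_{z'}(\phi(z)+y,\phi(z-z'))\,dz' .$$
Finally we expand in $y$, using $|y|\le\tau$, \eqref{Kd} and \eqref{Theta}. The error is $\lesssim\tau^2+\ell\tau\lesssim\ell^{5/3}$.
\end{proof}

\subsection{Bound for the remainder}

Put $\omega=(|\nabla U|+\tau)^{-1}$ and $K_n=|\nabla^nK|\one_{t>\ell^4}$. Then $\int K_n\lesssim1$ for $n\le2$. Define
$$\mathcal W=\omega^2\big(1+K_0*\omega^2+K_1*\omega\big)+\omega\big(K_1*\omega^2+K_2*\omega\big),$$
$$\mathcal D=\one_{t>4S}\big(F(U+\zeta)-\Xi-Vr-\varsigma\one_{|\nabla U|\le\tau}\big).$$

\begin{lemma}\label{rem}
For $t>4S$ we have $\E_{s_0}\mathcal W\lesssim1$. Suppose that \eqref{sup} holds and that $|\zeta|\le\tau$ up to some time. Then up to that time $|\mathcal D|\lesssim1$, and $\mathcal D=\dv A+B$ with $|A|+|B|\lesssim\tau^2\mathcal W\one_{t>4S}$.
\end{lemma}

\begin{proof}
The vector $\nabla Z(z)\in\R^3$ has a bounded density, so $\E_{s_0}\omega^3\le C|\log\tau|$. By H\"older's inequality this controls every term of $\mathcal W$ except $\omega^2K_0*\omega^2$. For that term, condition on $\nabla Z(z)$. Lemma \ref{dec}(iii) gives $\E_{s_0}[\omega^2(z)\omega^2(z-z')]\le Cd(z')^{-2}$, and $\int K_0d^{-2}\lesssim1$.

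Now suppose $|\zeta|\le\tau$. Then $[\zeta^o]=\zeta^o$, and by \eqref{heat} the gradients of $\zeta$, $\zeta^o$ and $h$ are $\lesssim\tau$ in $C^{1-\delta}$. Let $u_0$ be $U$ or $U+\zeta^o+h$, let $u_1=U+\zeta$, and let $u^\flat=e^{\ell^6\Delta}u_0$. By \eqref{phi} and $\ell^{-\delta}\le\Lambda$, we have $|\nabla^2u^\flat|\lesssim1$ and $|\nabla u^\flat-\nabla u_0|\lesssim\ell^2$. Moreover $(|\nabla u^\flat|+\tau)^{-1}\lesssim\omega$ and $1\lesssim\omega$. Lemma \ref{div} gives $F(u_1)-F(u_0)=\dv A+B$, with
\begin{equation}\label{AB}
|A|\lesssim\omega|u_1-u_0|,\qquad|B|\lesssim\omega^2(|u_1-u_0|+\tau^2)+\omega|\nabla(u_1-u_0)| .
\end{equation}

Take first $u_0=U$. By Duhamel's formula, up to a term that is negligible in $C^1$,
$$r=-\ell K*\big(F(U+\zeta)-F(U)-\varsigma\one_{|\nabla U|\le\tau}+\ell(b_0+b_1\phi)\big).$$
The bracket is $\lesssim1$, which suffices on the last time interval of length $\ell^4$. By \eqref{AB} and $\one_{|\nabla U|\le\tau}\le4\tau^2\omega^2$, the bracket also has the form $\dv A+B$ with $|A|\lesssim\tau\omega$ and $|B|\lesssim\tau\omega^2$. Hence
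$$|r|\lesssim\tau^2(1+K_0*\omega^2+K_1*\omega),\qquad|\nabla r|\lesssim\tau^2(1+K_1*\omega^2+K_2*\omega).$$
Now take $u_0=U+\zeta^o+h$, so that $u_1-u_0=r$, and insert these bounds into \eqref{AB}. The other two terms of $\mathcal D$ are $\lesssim\tau^2\mathcal W$ and go into $B$.
\end{proof}

\subsection{Bound for $\zeta$}

We first record a concentration estimate. Let $0\le\sigma\le3S$. Let $\mathcal X$ be a field with $|\mathcal X|\lesssim1$ that vanishes for $t\le4S$. Suppose that $\mathcal X(t,x)$ depends only on $\FF_{t-\sigma}$ and on $\xi_j$ in $[t-\sigma,t+s_0]\times B(x,3S)$. Then at any given point $z_0$, w.o.p.,
\begin{equation}\label{conc}
|G(\mathcal X-\E_{t-\sigma}\mathcal X)(z_0)|\lesssim1 .
\end{equation}
Indeed, the last unit of time contributes $\lesssim1$. Write the remaining integral as an integral, over offsets, of sums over a lattice with time step $4S$ and with a space step in $[7S,14S]$ that divides the period. Order each lattice by time and then by space. Each sum is then a martingale, with increments $\lesssim G(z_0,z)$. By the inequalities of Azuma, Minkowski and Cauchy--Schwarz, the $L^p$ norm of the integral is at most $C_p\Lambda^C$ times the $L^2$ norm of $G(z_0,\cdot)$ over this region. That norm is bounded by Lemma \ref{green}.

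We apply \eqref{conc} to two fields, neither of which requires a bound on $\zeta$. The first is $\mathcal X=\one_{t>4S}(\Xi-Vh)$ with $\sigma=S-s_0$. We write $\mathcal M=\mathcal X-\E_{t-\sigma}\mathcal X$ for its fluctuation. For the second, let $G_0$ be the kernel of $(\LL+m+1)^{-1}$, and put
$$\bar{\mathcal D}=\min\big\{1,\ \tau^2\,\mathbf K*(\mathcal W\one_{t>4S})\big\},\qquad\mathbf K=(G_0+|\nabla G_0|)\one_{t\le S,\,|x|\le S}.$$
Here we take $\sigma=3S$. By Lemma \ref{rem}, $\E_{t-3S}\bar{\mathcal D}\lesssim\tau^2$. Therefore w.o.p., at all points of a grid of parabolic mesh $\ell$,
\begin{equation}\label{two}
|G\mathcal M|\lesssim1,\qquad G\bar{\mathcal D}\lesssim1+\tau^2/m\lesssim1 .
\end{equation}

Assume \eqref{two} and \eqref{sup}. Let $t^*$ be the first time at which $\|\zeta(t)\|_\infty=\tau$, or the final time if there is none. By \eqref{zeta}, \eqref{split} and Lemma \ref{mean}, for $4S<t\le t^*$,
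$$\mathcal E-V\zeta=\mathcal D+\mathcal M+\ell V_*+\mathcal E',\qquad|\mathcal E'|\lesssim\ell^{5/3}.$$
For $t\le4S$ the left side is $\lesssim1$. Lemma \ref{rem} shows that $|G_0*\mathcal D|\lesssim\bar{\mathcal D}$ up to a negligible term. The resolvent identity $G=G_0+G(1-\ell V)G_0$ and \eqref{two} then give $|G\mathcal D|\lesssim1$. Since $\zeta=-\ell\,G(\mathcal E-V\zeta)$, Lemma \ref{green} yields
$$|\zeta|\lesssim\ell(1+\ell^{5/3}/m)\lesssim\ell$$
at all grid points up to time $t^*$. By \eqref{zeta} and \eqref{heat}, $\zeta$ oscillates by $\lesssim\tau\ell$ over a grid cell. Hence $|\zeta|\lesssim\ell$ everywhere up to $t^*$, and in particular $|\zeta|\le\tau/2$. So $t^*$ is the final time. This proves \eqref{goal} and Proposition \ref{step}. \qed

\subsection{Proof of the main results}

We return to the original units.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\chi$ be smooth, supported in the unit ball of $\R^3$ and equal to $1$ for $|x|\le1/2$. Extend $\chi(\cdot/L^2)v_{0,\ve}$ periodically and put
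$$I^0(t)=e^{t(\Delta-\mu)}\big((\iota-1)Y(0,\cdot)+\chi(\cdot/L^2)v_{0,\ve}\big).$$
By Assumption \ref{B} and Lemma \ref{dec}(ii), w.o.p.\ $|I^0|\le\Lambda^{1/2}(t+\ve^2)^{-1/4}$. The remaining bounds in \eqref{I} follow from the semigroup property. Define
$$\beta=\exp(\ve^{-20}t+\langle x\rangle-L),\qquad\beta_0=\ve^{10}\chi_0(\ve^{-10}\beta),$$
where $\chi_0$ is smooth and concave, with $\chi_0(s)=s$ for $s\le2$ and $\chi_0$ constant for $s\ge3$. Then $\LL\beta\ge\frac12\ve^{-20}\beta$. The function $\beta_0$ is constant for $|x|\ge L$, so it extends periodically. It is $O(\ve^{10})$ together with two spatial derivatives. Hence $I^0\pm\beta_0$ also satisfy \eqref{I}.

\emph{Step 1: a bounded solution at level $J'$.} Let $\lambda^*$ be $\lambda^2_\ve$ with $\frac12\ve^\gamma$ added to its zeroth component. In this step take $f=Q[\lambda^*,Y_\ve]$ and $I=I^0$. Put
$$v^\pm=\pm(M+M^3\min(t,t_J)).$$
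Then $M\le|v^\pm|\le2M$, and $|X_J+I|\le2M/\Lambda$ for $t>t_J$. Since $\lambda_3^*\ge c$, we get $cM^3\le\pm\RR_J[v^\pm]\le CM^3$.

Apply Proposition \ref{step} with $\varsigma=0$ for $j=J-1,\dots,J'$. The correctors add up to at most $1$ and the errors to at most $M^2$, so the hypotheses persist. We obtain a supersolution and a subsolution of $\RR_{J'}[\,\cdot\,]=0$, with initial values $\pm M$, both bounded by $3M$. Let $\bar v$ solve this cubic equation on the torus with $\bar v(0)=0$. It has level $J'$, and by the classical comparison principle $|\bar v|\le3M$ w.o.p.

\emph{Step 2: a barrier for smooth nonlinearities.} Take $I=I^0+\beta_0$. Let $f$ be a smooth nonlinearity that satisfies Assumption \ref{A} and whose parameters are within $\ve$ of $\lambda^1_\ve$. By Lemma \ref{fj},
$$\tfrac13\ve^\gamma\le\RR_{J'}[\bar v+\ve^\gamma\min(t,t_{J'})]\le C .$$
Apply Proposition \ref{step} for $j=J'-1,\dots,0$, with $\varsigma=0$ for $j\ge1$ and $\varsigma=\Lambda^{q+1}$ for $j=0$. The errors add up to $\lesssim M^2\ell_{J'}^{1/10}\lesssim\ve^{1/100}$. We obtain $v$ with $v(0)=0$ such that w.o.p., with $\hat u=Y+I+v$, $\hat g=f(\hat u)$ and $\Sigma=\Lambda^{q+1}\ve^{-3/2}$,
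\begin{equation}\label{bar}
\begin{gathered}
|v-\bar v|\lesssim\ve^{1/10},\qquad|\LL v|\lesssim\ve^{-3/2},\qquad|\hat u|\le3\Lambda\ve^{-1/2},\qquad|\hat g|\le\Sigma/2,\\
\LL v+\hat g\ge\tfrac14\ve^\gamma+\Sigma\,\one_{|\nabla\hat u|<\frac12\ve^{-3/5}}.
\end{gathered}
\end{equation}

\emph{Step 3: a barrier for $f^1_\ve$.} Fix $\ve$, and let $f^{(n)}$ be mollifications of $f^1_\ve$. By \eqref{shift}, Step 2 applies to $f^{(n)}$ for all large $n$, with probability bounds that are uniform in $n$. By Fatou's lemma, w.o.p.\ \eqref{bar} holds for infinitely many $n$. Along a subsequence, $v^{(n)}$ and $\nabla v^{(n)}$ converge uniformly and $\hat g^{(n)}$ converges weakly. The limits satisfy \eqref{bar}. They also satisfy $\hat g\nabla\hat u=\nabla\Phi(\hat u)$ for $t>0$, where $\Phi$ is a primitive of $f^1_\ve$.

\emph{Step 4: comparison.} Let $u$ be any solution for $f^1_\ve$, with reaction term $g$. On $\mathcal Q$ put
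$$\bar u=Y+I^0+v+\beta,\qquad w=u-\bar u .$$
By \eqref{per}, $\LL w=-g-\LL v-\LL\beta$, and $w<0$ at $t=0$. By Lemma \ref{crude}, $w<0$ for $|x|=2L$, where $\beta\ge e^L$. On $\{w>0\}$ we have $u>\hat u\ge-3\Lambda\ve^{-1/2}$, so $g\ge-\Sigma/2$ by Assumption \ref{A}. Put
$$O_1=\{\beta>\ve^{10}\}\cup\{\beta<2\ve^{10},\ |\nabla\hat u|<\tfrac12\ve^{-3/5}\},\qquad O_2=\{\beta<2\ve^{10},\ \nabla\hat u\ne0\}.$$
On $O_1\cap\{w>0\}$ we have $\LL w\le0$. On the first part of $O_1$ this holds because $\LL\beta\ge\frac12\ve^{-10}$, and on the second part by \eqref{bar}. On $O_2$ we have $\bar u=\hat u$ and $\LL w\le\hat g-g-\frac14\ve^\gamma$. Lemma \ref{comp}, started from a small positive time, gives $u\le\bar u$ on $\mathcal Q$.

For $|x|\le\ve^{-4/\nu}$ we have $\beta\le\ve^{10}$, and therefore
$$u^1_\ve\le Y+I^0+\bar v+\tfrac12\ve^\gamma .$$
Repeating Steps 2--4 for $f^2_\ve$ with all signs reversed gives $u^2_\ve\ge Y+I^0+\bar v-\frac12\ve^\gamma$ on the same set. For $|x|>\ve^{-4/\nu}$ the claim follows from Lemma \ref{crude}.
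\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We use the following special case of [ZZ23, Theorem 1.1].

\emph{Let $f_\ve$ be $\ve H_5$ plus a cubic polynomial, where $H_5$ has variance $C_\ve(0)$. Suppose that its parameters converge, with $\lambda_3>0$, and let the data be as in Theorem \ref{T1}. Then the solutions converge in probability in $C_T\CC^{-\kappa}(\rho)$, for $1/2<\kappa<2/3$ and all $T$ and $\rho$.}

The structural conditions of [ZZ23] hold for this family with $m=5$, $m_1=4$ and $C_1=0$. The parameters used there differ from \eqref{lambda} only by the term $20\lambda_{2,\ve}\lambda_{3,\ve}\,\ve\int PC_\ve^3$ in $\lambda_{0,\ve}$, and this term converges.

Since $D$ ignores affine terms, we can choose two such quintic families with parameters $\lambda_\ve\mp(\ve^\gamma,0,0,0)$. They satisfy Assumption \ref{A}. Let $u^\pm_\ve$ be their solutions. By interlacing the two families we see that $u^+_\ve$ and $u^-_\ve$ have the same limit, and that this limit depends on $\lambda_\ve$ only through $\lambda$. The data satisfy Assumption \ref{B} with $\iota=0$, so Theorem \ref{T2} gives, w.o.p.,
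$$0\le u_\ve-u^-_\ve+\ve^\gamma\rho^{-1}\le u^+_\ve-u^-_\ve+2\ve^\gamma\rho^{-1}.$$
The norm of $\CC^{-\kappa}(\rho)$ is equivalent to $\sup_{0<s\le1}s^{\kappa/2}\|\rho\,e^{s\Delta}\cdot\|_\infty$, which is monotone on nonnegative functions. Hence
$$\|u_\ve-u_\ve^-\|_{C_T\CC^{-\kappa}(\rho)}\le C\|u^+_\ve-u^-_\ve\|_{C_T\CC^{-\kappa}(\rho)}+C\ve^\gamma,$$
and the right side tends to $0$ in probability. The same argument applies to $f_\ve=Q[\lambda,Y_\ve]$, which identifies the limit as $u(\lambda)$. Larger values of $\kappa$ follow by embedding.
\end{proof}

\appendix
\section{Existence of solutions}

Fix $\ve$ and a realisation of the noise, and suppose that Assumptions \ref{A} and \ref{B} hold. Let $f^{(n)}$ be mollifications of $f_\ve$. Solve \eqref{eq} with $f^{(n)}$ on the ball of radius $n$, with boundary values $u_{0,\ve}+Y_\ve-Y_\ve(0,\cdot)$. The barrier of Lemma \ref{crude}, with a random constant, shows that the solutions $u^{(n)}$ are global and have polynomial growth uniformly in $n$.

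By interior parabolic estimates, along a subsequence $u^{(n)}\to u$ locally uniformly, $\nabla u^{(n)}\to\nabla u$ locally uniformly for $t>0$, and $f^{(n)}(u^{(n)})\to g$ weakly. The limit $g$ lies between the two envelopes of $f_\ve$ at $u$. Passing to the limit in $f^{(n)}(u^{(n)})\nabla u^{(n)}=\nabla\Phi^{(n)}(u^{(n)})$ gives $g\nabla u=\nabla\Phi(u)=f_\ve(u)\nabla u$ a.e. Thus $u$ is a solution.

\end{document}
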